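\documentclass[final,5p,times,twocolumn]{elsarticle}
\usepackage{bm,amsmath,amssymb}
\newcommand{\Lnu}{\mathcal{L}_\nu}
\newcommand{\nh}{\hat{\bm n}}
\newcommand{\rh}{\hat{\bm r}}
\newcommand{\dd}{\mathrm{d}}
\allowdisplaybreaks
\begin{document}
\begin{frontmatter}
\title{Free neutron spin structure from weighted asymmetries in tagged deuteron DIS
with final-state interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Deep-inelastic scattering (DIS) on the polarized deuteron with a tagged proton gives access to the
free neutron at the nucleon pole. Existing treatments of the spin asymmetry use the impulse
approximation. We construct an asymmetry with an explicit weight in the physical proton momentum,
which selects $pn$ configurations of a chosen size $r$. We prove that it converges to
$\mathcal D\,g_{1n}/F_{1n}$ in the presence of short-range nuclear modifications and of eikonal
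rescattering to all orders, for any fragment multiplicity, angular distribution, and spin
dependence. The constant $\mathcal D=0.99981(3)$ follows from the binding energy and the asymptotic
D/S ratio. The leading error falls as $1/r^2$ and is obtained in closed form. When only this falloff
is assumed, the asymptotic worst-case error in the residues is within 4\% of the best possible
(momenta up to 200 MeV). The customary extrapolation at fixed light-front fraction $\alpha_p\neq1$
can meet a singularity before the pole, and its pole factor has a D-wave correction of 5\% at
$\alpha_p=1.1$.
\end{abstract}
\end{frontmatter}

\section{Introduction}
The neutron spin structure function $g_{1n}$ has to be inferred from scattering on nuclei, and the
precision of the result is limited by our control of nuclear effects. In tagged DIS,
$e+D\to e'+X+p$, the recoil proton carries information on the state of the deuteron at the moment
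of the collision. The cross section has a pole at the unphysical proton momentum where the neutron
is on shell, and the residue describes a free neutron. The forward detectors of the electron-ion
collider (EIC) will cover the low momenta needed to exploit this fact.

The method goes back to Chew and Low \cite{CL}. Sargsian and Strikman adapted it to DIS and showed
that loop diagrams are finite at the pole, so that final-state interactions (FSI) leave the residue
unchanged \cite{SS}. For the unpolarized cross section, FSI have been computed in models with fast
\cite{CKK,CS} and slow \cite{SW} fragments, and the extrapolation has been simulated for the EIC
\cite{JTW}. Cosyn and Weiss extended the method to the longitudinal spin asymmetry \cite{CW19},
building on Ref.~\cite{FS}, and later developed the description of general deuteron polarization
\cite{CW20,CW26}. These polarized calculations use the impulse approximation (IA).
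Reference~\cite{CW19} anticipates moderate FSI by analogy with the unpolarized case and notes that
an estimate would require models of polarized fragmentation and rescattering. Moreover, finiteness
of the FSI amplitude at the pole does not tell us whether a fit to physical data converges to the
residue, or how fast.

In this letter we give an extraction formula for which these questions can be answered without
such models. We average over the direction of the proton momentum and integrate over its modulus
with a Chebyshev weight. We compute the deuteron structure factor of the resulting asymmetry, prove
its convergence under a falloff condition on the FSI, and derive the leading error and a matching
lower bound. The use of high-order polynomial coefficients to isolate a pole is Darboux's method,
applied to nuclear reactions by Borb\'ely \cite{Borbely}; see also Ref.~\cite{CD}. Weights that
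select a distance are familiar from semi-inclusive DIS \cite{BGMP}. What is new here, to our
knowledge, is the observable and its error analysis with FSI, where the pole is not an isolated
singularity and the usual convergence argument does not apply.

\section{Weighted spin asymmetry in tagged DIS}
\label{sec:asym}
We work in the DIS limit and in the photon-deuteron collinear frame. The proton has light-front (LF)
fraction $\alpha_p$ and transverse momentum $\bm p_{pT}$. These determine the relative momentum
$\bm k$ of the $pn$ pair through
\begin{equation}
\alpha_p=1+k_z/E,\quad \bm p_{pT}=\bm k_T,\quad E=\sqrt{m^2+k^2},
\end{equation}
where $m$ is the nucleon mass and $k=|\bm k|$. The nucleon pole is the zero of
\begin{equation}
\tau\equiv k^2+a^2,\qquad a^2\equiv m^2-M_D^2/4,
\end{equation}
with $M_D=2m-\epsilon_D$, $\epsilon_D=2.2246$ MeV, and $a=45.7$ MeV.

Events are binned in $Q^2$ and the neutron scaling variable $\tilde x=x/(2-\alpha_p)$, and all
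values of $\alpha_p$ are combined. We assume that the lepton factors have been divided out event
by event and that longitudinal photons have been separated. Let $\sigma_\pm(\bm k)$ be the tagged
photoabsorption structure functions per $\dd^3k$ for antiparallel ($+$) and parallel ($-$) photon
and deuteron spins. Only the deuteron states with projection $\pm1$ are used. We write
$\langle\dots\rangle$ for an average over directions and set
$\bar\sigma_\pm(k)=\langle\sigma_\pm(k\nh)\rangle$.

For a momentum cutoff $P\le500$ MeV and an even integer $\nu$ we define
\begin{align}
A_\nu&\equiv\frac{\int_{k<P}\dd^3k\;w_\nu\,(\sigma_+-\sigma_-)}
{\int_{k<P}\dd^3k\;w_\nu\,(\sigma_++\sigma_-)},
\label{Anu}\\
w_\nu(k)&\equiv\frac{k^2+a^2}{k}\,\sin\Big(\nu\arcsin\frac kP\Big).
\end{align}
The weight is bounded and involves no nuclear input other than $a$. For the analysis we introduce
$\xi$ and $\Omega$ by $P\sinh\xi=a$ and $P\cosh\xi=\Omega$, and the functional
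\begin{equation}
\Lnu[\Phi]\equiv\frac2\pi e^{\nu\xi}\int_0^P\!\dd k\,\Phi(k)\sin\Big(\nu\arcsin\frac kP\Big).
\end{equation}
Then
\begin{equation}
A_\nu=\frac{R_\nu^+-R_\nu^-}{R_\nu^++R_\nu^-},\qquad
R_\nu^\pm\equiv\Lnu[k\tau\bar\sigma_\pm].
\label{Rnu}
\end{equation}

Let $\mathcal E_u$ be the filled ellipse with foci $\pm P$ and semiminor axis $a_u=P\sinh u$. The
poles $k=\pm ia$ lie on the boundary of $\mathcal E_\xi$. If $\Phi$ is odd and analytic on
$\mathcal E_u$, we substitute $k=P\sin\theta$, extend the integral to a full period by symmetry,
and shift the contour:
\begin{align}
\Lnu[\Phi]&=\frac{i\,e^{\nu(\xi-u)}}{2\pi}\int_{-\pi}^{\pi}\!\dd\theta\,
\frac{\dd\zeta}{\dd\theta}\,\Phi(\zeta)\,e^{-i\nu\theta},
\label{contour}\\
\zeta&=P\sin(\theta-iu).\nonumber
\end{align}
For $\Phi=\sin kr$ and $u=0$, the generating function of the Bessel functions gives
\begin{equation}
K_\nu(r)\equiv e^{-ar}\Lnu[\sin kr]=\nu\,e^{\nu\xi-ar}\,\frac{J_\nu(Pr)}{r}.
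\label{K}
\end{equation}
We have $k/\tau=\int_0^\infty\dd r\,e^{-ar}\sin kr$, and the standard Laplace transform of
$J_\nu(Pr)/r$ is $e^{-\nu\xi}/\nu$ \cite{Watson}. Hence
\begin{equation}
\Lnu[k/\tau]=\int_0^\infty\dd r\,K_\nu(r)=1.
\label{norm}
\end{equation}
A pure pole $\bar\sigma=R/\tau^2$ thus gives $R_\nu=R$ at every order. We show in
Sec.~\ref{sec:proof} that $K_\nu$ is concentrated at the $pn$ distance
\begin{equation}
r_\nu\equiv\nu/\Omega .
\end{equation}

\section{Deuteron structure at the nucleon pole}
\label{sec:pole}
With $(\dd\alpha_p/\alpha_p)\,\dd^2p_{pT}=(2-\alpha_p)\,\dd^3k/E$, the IA result of
Ref.~\cite{CW19} reads
\begin{align}
E\sigma_\pm^{\rm IA}={}&\Big[f_0^2+f_2^2
-C_T\Big(2f_0+\frac{f_2}{\sqrt2}\Big)\frac{f_2}{\sqrt2}\Big]F_{1n}\nonumber\\
&\pm\Big(f_0-\frac{f_2}{\sqrt2}\Big)\Big(C_0f_0-\frac{C_2f_2}{\sqrt2}\Big)g_{1n}.
\label{IA}
\end{align}
Here $f_0(k)$ and $f_2(k)$ are the S- and D-wave radial functions, $F_{1n}$ and $g_{1n}$ are
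evaluated at $(\tilde x,Q^2)$, and
\begin{align}
C_0&=1-\frac{k_T^2}{(E+m)(E-k_z)},\qquad C_T=1-\frac{3k_T^2}{2k^2},\nonumber\\
C_2&=1-\frac{(E+2m)\,k_T^2}{k^2(E-k_z)}.
\end{align}

Both radial functions have the nucleon pole. At large distance the reduced S- and D-waves are
proportional to $e^{-ar}$ and $\eta\,e^{-ar}[1+3/(ar)+3/(ar)^2]$, where $\eta=0.0256(4)$ is the
measured asymptotic D/S ratio \cite{RK}. The Bessel transforms of these tails are $1/\tau$ and
$\eta k^2/(a^2\tau)$. At the pole, therefore,
\begin{equation}
E=M_D/2,\qquad f_2/(\sqrt2f_0)=-\beta,\qquad \beta\equiv\eta/\sqrt2 .
\end{equation}

Consider first the approach to the pole at fixed $\alpha_p$. The factor multiplying
$g_{1n}/F_{1n}$ in the two-state asymmetry becomes
\begin{equation}
\mathcal D_2=\frac{(1+\beta)(C_0+\beta C_2)}{(1+\beta)^2-\frac32\beta(2-\beta)\,\omega},
\label{D2}
\end{equation}
where $\omega=k_T^2/k^2=1+(\alpha_p-1)^2E^2/a^2$, and $C_0$, $C_2$ are taken at
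$k^2=-a^2$ and $E-k_z=(2-\alpha_p)E$. Reference~\cite{CW19} gives
$1+(\alpha_p-1)^2/[2(2-\alpha_p)]$ up to $\mathcal O(\epsilon_D/m)$, which corresponds to $\eta=0$.
The D-wave cannot be dropped, because it is multiplied by $\omega$. At $\alpha_p=0.9$ and $1.1$,
Eq.~(\ref{D2}) gives $1.032$ and $0.956$, in place of $1.005$ and $1.006$. It diverges at
$|\alpha_p-1|\approx0.21$.

The angular average removes this enhancement. We have $\langle C_T\rangle=0$. Expanding
$1/(E-k_z)$ in $k_z/E$, we also find
\begin{align}
\langle C_0\rangle&=1-\Big(1-\frac mE\Big)\chi,\qquad
\langle C_2\rangle=1-\Big(1+\frac{2m}E\Big)\chi,\nonumber\\
\chi&=\sum_{j\ge0}\frac{2\,(k^2/E^2)^j}{(2j+1)(2j+3)} .
\end{align}
The residues of the averaged structure functions are then
\begin{align}
R^\pm&\equiv\lim_{\tau\to0}\tau^2\bar\sigma^{\rm IA}_\pm
=\mathcal N\,(F_{1n}\pm\mathcal D\,g_{1n}),
\label{R}\\
\mathcal D&=\frac{(1+\beta)(\langle C_0\rangle+\beta\langle C_2\rangle)}{1+2\beta^2}
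\bigg|_{\tau=0},
\label{Dexact}
\end{align}
with a constant $\mathcal N>0$ that cancels in the asymmetry. To first order in $\epsilon_D/m$,
$\langle C_0\rangle=1+\epsilon_D/(3m)$ and $\langle C_2\rangle=-1-4\epsilon_D/(15m)$. Neglecting
terms below $10^{-5}$, we obtain
\begin{equation}
\mathcal D=1-\frac32\eta^2+\frac{\epsilon_D}{3m}=0.99981(3).
\label{D}
\end{equation}

\section{Final-state interactions and nuclear modifications}
\label{sec:fsi}
We treat one spin configuration at a time and omit the label $\pm$. We write
$\sigma=\|\mathcal A\|^2=\int\dd X\,|\mathcal A(X)|^2$. Here $X$ denotes the continuous variables
of the unobserved state, and $|\dots|$ is the norm in the discrete ones, including all spins.
The amplitude is split into the IA and a remainder,
\begin{equation}
\mathcal A(\bm k)=\frac{B(\bm k)}{\tau}
+\int\dd^3r\,e^{-i\bm k\cdot\bm r}\,\frac{e^{-ar}}{4\pi r}\,d(\bm r).
\label{amp}
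\end{equation}
This defines $d(\bm r)$, the distortion relative to the tail of the deuteron wave function.

The numerator $B$ is a finite sum of $\bm k$-independent neutron amplitudes. Their coefficients are
the components of $\tau\Psi(\bm k)/\sqrt E$, where $\Psi$ is the LF wave function. For a nuclear
force of range $1/m_\pi$, the functions $\tau f_0$ and $\tau f_2/k^2$ are analytic for
$|\mathrm{Im}\,k|<a+m_\pi$. The kinematic factors are analytic for $|k|<m/\sqrt2$. Thus $B$ is
analytic near all points $\zeta\nh$ with $\nh$ a real unit vector and $\zeta\in\mathcal E_{\xi_1}$,
for some $\xi_1>\xi$. The same holds for $\bar B(\bm k)\equiv B(\bm k^*)^\dagger$. We use no other
property of the wave function.

About the distortion we assume one of two conditions:
\begin{align}
\text{(I)}\ \ M_2(r)&\equiv\big\langle\|d(r\nh)\|^2\big\rangle^{1/2}\le\frac C{1+ar},\\
\text{(II)}\ \ M_1(r)&\equiv\Big[\int\!\dd X\,\big\langle|d(r\nh,X)|\big\rangle^2\Big]^{1/2}
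\le\frac C{(1+ar)^2}.
\end{align}
Here and below $C$ denotes constants independent of $\nu$ and of the distances. Condition (I)
expresses that the scattered flux through a large sphere is finite. It holds for a bounded
distortion that falls off like an outgoing spherical wave. Condition (II) expresses that each
fragment casts a shadow of finite area. Both are satisfied by any bounded $d$ that decays
exponentially. This covers short-range modifications of the bound neutron, whatever their spin
dependence.

Condition (II) holds in the eikonal approximation \cite{Glauber}, to all orders in the
rescattering. Let the state $X$ contain fragments $h$ moving along unit vectors $\bm v_h$; a
collinear group counts as one fragment. Their number is bounded at fixed energy. Then
\begin{align}
d(\bm r,X)&=[S_X(\bm r)-1]\,B_0(\bm r,X),\nonumber\\
S_X(\bm r)&=\prod_h\big[1-\theta(\bm v_h\cdot\bm r)\,\Gamma_h(\bm b_h)\big],
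\label{eik}
\end{align}
where $\bm b_h$ is the part of $\bm r$ perpendicular to $\bm v_h$. The function $B_0$ is the neutron
amplitude times $4\pi re^{ar}$ times the coordinate-space wave function, and is bounded in $\bm r$.
The profiles $\Gamma_h$ are arbitrary matrices in spin and channel space with
$|1-\Gamma_h|\le1$ and $|\Gamma_h|\le Ce^{-\mu b}$, $\mu>0$. Expanding the product telescopically
gives $|S_X-1|\le\sum_h\theta\,|\Gamma_h|$. For each fragment,
\begin{equation}
\langle\theta\,|\Gamma_h|\rangle=\frac1{4\pi r^2}\int_{b<r}
\frac{\dd^2b\;|\Gamma_h(\bm b)|}{\sqrt{1-b^2/r^2}}\le\frac C{(1+ar)^2},
\label{shadow}
\end{equation}
which proves (II). The directions $\bm v_h$ are unrestricted. So are their correlations with the
neutron and photon spins.

The quantity that governs the leading error is
\begin{equation}
s(r)\equiv\mathrm{Re}\,\big\langle\bar B(ia\rh)\,d(r\rh)\big\rangle ,
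\label{s}
\end{equation}
where the product includes the sum over final states. It satisfies $|s|\le CM_2$ and
$|s|\le CM_1$. In the eikonal case, shadows with different directions separate as $r\to\infty$.
Dominated convergence then shows that $r^2s(r)$ has a limit,
\begin{align}
&\lim_{r\to\infty}r^2s(r)=-R\,\Sigma/(8\pi),
\label{Sigma}\\
&R\,\Sigma=2\,\mathrm{Re}\!\int\!\dd X\sum_h\bar B(ia\bm v_h)
\Big[\int\!\dd^2b\,\Gamma_h\Big]B_0(\infty\,\bm v_h).\nonumber
\end{align}
Up to corrections of order $\eta$ and $a/m$, the two outer factors reduce to the free neutron
amplitude times the S-wave spin function. By the optical theorem, $\Sigma$ is then the sum of the
total cross sections of all fragments on the spectator, averaged over the final states of DIS on a
free polarized neutron.

\section{Neutron spin structure from the weighted asymmetry}
\label{sec:proof}
Our main result is that, for any amplitude of the form (\ref{amp}) and $\nu\to\infty$,
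\begin{equation}
R_\nu=R+2\int_0^\infty\!\dd r\,K_\nu(r)\,s(r)+\mathcal O(\nu^{-\gamma}\ln\nu),
\label{main}
\end{equation}
with $\gamma=3/2$ under condition (I) and $\gamma=5/2$ under (II). The integral is
$\mathcal O(\nu^{-1})$ and $\mathcal O(\nu^{-2})$, respectively. In both cases
\begin{equation}
\lim_{\nu\to\infty}A_\nu=A_\infty\equiv\mathcal D\,
\frac{g_{1n}(\tilde x,Q^2)}{F_{1n}(\tilde x,Q^2)} .
\label{limit}
\end{equation}
For eikonal FSI the approach to the limit is
\begin{equation}
A_\nu=A_\infty-(1-A_\infty^2)\,\frac{\Sigma_+-\Sigma_-}{8\pi r_\nu^2}+o(\nu^{-2}).
\label{law}
\end{equation}
At this order FSI enter only through the helicity dependence of $\Sigma$.

The proof consists of one estimate for $\Lnu$, which is then applied to the three terms of
$\|\mathcal A\|^2$.

\emph{(a) Localization.} Let $\Phi$ be odd and analytic on $\mathcal E_{\xi_1}$. Suppose that on
the boundaries of the ellipses $\mathcal E_u$ with $u$ near $\xi$,
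\begin{equation}
|\Phi(\zeta)|\le(c_0+c_1|\tau|)\,e^{r|\mathrm{Im}\,\zeta|},\qquad\tau=\zeta^2+a^2,
\end{equation}
for some $r\ge0$. Then for large $\nu$
\begin{align}
&e^{-ar}|\Lnu[\Phi]|\le C\,(c_0\nu^{-1/2}+c_1\nu^{-1})\,G_\nu(r),
\label{loc}\\
&G_\nu(r)\equiv e^{-Y/2},\qquad Y\equiv|\Omega r-\nu|/\sqrt\nu .\nonumber
\end{align}
To see this, use Eq.~(\ref{contour}) with $u=\xi+\nu^{-1/2}$ if $\Omega r\le\nu$, and with
$u=\xi-\nu^{-1/2}$ otherwise. On the contour,
\begin{align*}
|\mathrm{Im}\,\zeta|&=a_u|\cos\theta|\le a_u(1-\tfrac12\sin^2\theta),\\
|\tau|&\le C(|\sin\theta|+\nu^{-1/2}).
\end{align*}
Since $a_u=a+\Omega(u-\xi)+\mathcal O(1/\nu)$ and $\Omega r/\nu\le1+Y/\sqrt\nu$, the
$\theta$-independent part of the exponent obeys
\begin{equation*}
\nu(\xi-u)+(a_u-a)r=-Y+\mathcal O(r/\nu)\le C-\tfrac34Y .
\end{equation*}
The remaining integral, $\int\dd\theta\,(c_0+c_1|\tau|)\,e^{-a_ur\sin^2\theta/2}$, is at most
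\begin{equation*}
C\bigg[\frac{c_0+c_1\nu^{-1/2}}{\sqrt{1+ar}}+\frac{c_1}{1+ar}\bigg].
\end{equation*}
Finally, $(1+ar)^{-1}\le Ce^{Y/4}/\nu$, because either $\Omega r\ge\nu/2$ or $Y\ge\sqrt\nu/2$.
Combining the three bounds gives Eq.~(\ref{loc}).

The envelope $G_\nu$ is centered at $r_\nu$ and has width of order $\sqrt\nu$. If $\varphi(r)$ is a
power of $1+ar$, possibly times $\ln(2+ar)$, then
\begin{equation}
\int_0^\infty\dd r\,G_\nu(r)\,\varphi(r)=\mathcal O\big(\sqrt\nu\,\varphi(r_\nu)\big).
\label{int}
\end{equation}
Taking $\Phi=\sin kr$ gives $|K_\nu|\le C\nu^{-1/2}G_\nu$. This establishes the stated orders of
the integral in Eq.~(\ref{main}).

\emph{(b) IA term.} Its contribution to $k\tau\bar\sigma$ is $k\,b(k)/\tau$, where
$b(k)=\langle\bar B(k\nh)B(k\nh)\rangle$ is even and $b(\pm ia)=R$. The function $k(b-R)/\tau$ is
odd and analytic on $\mathcal E_{\xi_1}$. By Eqs.~(\ref{contour}) and (\ref{norm}), this term gives
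$R+\mathcal O(e^{-\nu(\xi_1-\xi)})$.

\emph{(c) Interference term.} Its contribution to $R_\nu$ is
\begin{align}
&2\,\mathrm{Re}\int_0^\infty\dd r\,e^{-ar}\big\langle\Lnu[\Phi]\,d(r\rh)\big\rangle_{\rh},\\
&\Phi(\zeta)=\zeta r\,\big\langle\bar B(\zeta\nh)\,e^{-i\zeta\nh\cdot\bm r}\big\rangle_{\nh}.
\nonumber
\end{align}
The function $\Phi$ is odd and analytic. Let $Z(c)$ be the azimuthal average of $\bar B(\zeta\nh)$
at fixed $c=\nh\cdot\rh$. It is smooth on $[-1,1]$, with $Z(\pm1)=\bar B(\pm\zeta\rh)$. Integration
by parts gives
\begin{align}
2i\,\Phi={}&\bar B(-\zeta\rh)\,e^{i\zeta r}-\bar B(\zeta\rh)\,e^{-i\zeta r}\nonumber\\
&+\int_{-1}^1\dd c\,Z'(c)\,e^{-i\zeta rc}.
\end{align}
On the contours $|\zeta|$ is bounded away from zero. A second integration by parts therefore bounds
the last term by $Ce^{r|\mathrm{Im}\,\zeta|}/(1+ar)$. We claim that
\begin{equation}
|\Phi-\bar B(ia\rh)\sin\zeta r|\le C\Big(|\tau|+\frac1{1+ar}\Big)e^{r|\mathrm{Im}\,\zeta|}.
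\label{rem}
\end{equation}
By oddness we may take $\mathrm{Im}\,\zeta\le0$. In the difference, the coefficient of the growing
exponential $e^{i\zeta r}$ is $\mathcal O(|\zeta+ia|)=\mathcal O(|\tau|)$. The decaying exponential
is smaller by a factor $e^{-ar/2}$ or less when $|\mathrm{Im}\,\zeta|\ge a/4$. When
$|\mathrm{Im}\,\zeta|<a/4$, $|\tau|$ is bounded away from zero. This proves Eq.~(\ref{rem}).

Because $B$ is a finite sum of fixed amplitudes, Eq.~(\ref{rem}) holds for each $X$ with a constant
that is square integrable in $X$. The subtracted term gives exactly $2\int\dd r\,K_\nu s$. By
Eq.~(\ref{loc}) and the Cauchy--Schwarz inequality, the rest is bounded by
\begin{equation}
C\int_0^\infty\dd r\,\Big(\frac1\nu+\frac{\nu^{-1/2}}{1+ar}\Big)G_\nu(r)\,M(r),
\end{equation}
where $M$ is either $M_2$ or $M_1$. By Eq.~(\ref{int}) this is $\mathcal O(\nu^{-\gamma})$.

\emph{(d) Square of the distortion.} Set $\Delta=|\bm r-\bm r'|$, $\rho=r+r'$, and
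$V(\Delta)=\Lnu[\tau\sin k\Delta]$. The contribution to $R_\nu$ is
\begin{equation}
\mathcal Q=\int\!\dd r\,\dd r'\,rr'\Big\langle d^\dagger(\bm r')\,d(\bm r)\,
\frac{e^{-a\rho}V(\Delta)}\Delta\Big\rangle_{\rh,\rh'} .
\end{equation}
Since $|\sin\zeta\Delta|\le\min(1,|\zeta|\Delta)\,e^{\Delta|\mathrm{Im}\,\zeta|}$,
Eq.~(\ref{loc}) with $c_0=0$ gives
$|V|/\Delta\le Ce^{a\Delta}G_\nu(\Delta)/[\nu(1+a\Delta)]$. For large $\nu$ the logarithmic slope
of $G_\nu$ is at most $a/2$ in magnitude. As $\Delta\le\rho$, it follows that
\begin{equation}
\frac{e^{-a\rho}|V(\Delta)|}\Delta\le\frac{C\,G_\nu(\rho)}{\nu\,(1+a\rho)}\,e^{-a(\rho-\Delta)/4}.
\label{Vbound}
\end{equation}
Under (II) we drop the last exponential and apply Cauchy--Schwarz in $X$:
\begin{equation}
|\mathcal Q|\le\frac C\nu\int\!\dd r\,\dd r'\;rM_1(r)\;r'M_1(r')\,\frac{G_\nu(\rho)}{1+a\rho}.
\end{equation}
Under (I) we apply Cauchy--Schwarz in $X$ and both directions. The kernel depends only on the
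relative angle, so the bracket is at most $M_2(r)M_2(r')$ times the angular average of
Eq.~(\ref{Vbound}). The measure of that average is $\Delta\,\dd\Delta/(2rr')$, and hence
\begin{equation}
|\mathcal Q|\le\frac C\nu\int\!\dd r\,\dd r'\,M_2(r)\,M_2(r')\,G_\nu(\rho).
\end{equation}
In the respective cases $rM_1$ and $M_2$ are at most $C/(1+ar)$. The convolution of two such
functions is at most $C\ln(2+a\rho)/(1+a\rho)$. Equation~(\ref{int}) then gives
$\mathcal Q=\mathcal O(\nu^{-\gamma}\ln\nu)$. This completes the proof of Eq.~(\ref{main}).

Equation~(\ref{limit}) follows from Eqs.~(\ref{Rnu}) and (\ref{R}). In the eikonal case,
Eqs.~(\ref{norm}) and (\ref{Sigma}) and the concentration of $K_\nu$ give
\begin{equation}
R^\pm_\nu=R^\pm\big[1-\Sigma_\pm/(4\pi r_\nu^2)\big]+o(\nu^{-2}).
\label{Rlaw}
\end{equation}
Inserting this in Eq.~(\ref{Rnu}) yields Eq.~(\ref{law}).

Two closed formulas indicate the scales at low order. The recurrence
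$2\nu J_\nu(z)/z=J_{\nu-1}(z)+J_{\nu+1}(z)$, applied twice, gives for $\nu\ge4$
\begin{equation}
\int_0^\infty\!\dd r\,\frac{K_\nu(r)}{r^2}
=\frac{(\nu^2-1)\Omega^2+3\nu a\Omega+3a^2}{(\nu^2-1)(\nu^2-4)} .
\end{equation}
For $N$ events distributed as $1/\tau^2$ over all momenta, Poisson statistics gives
\begin{equation}
\frac{\mathrm{Var}\,R_\nu}{R^2}=\frac1N\,\frac{P\,e^{2\nu\xi}}{2\pi a}\,
\frac{4\nu^2}{4\nu^2-1}.
\end{equation}
For $P=200$ MeV and $\nu=6$, the first expression is $(5.1\ \text{fm})^{-2}$ and the relative
statistical error is $3.3/\sqrt N$. A pure $1/r^2$ distortion with $|\Sigma_+-\Sigma_-|=10$ mb would
shift the asymmetry by $1.5\times10^{-3}$ through the interference term. This number is only an
illustration, since we have not optimized the constants in the remainder of Eq.~(\ref{main}).

\section{Limitations of pole extrapolation}
\label{sec:limits}
The same framework shows what cannot be achieved.

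\emph{(a) The pole is not an isolated singularity.} By Eq.~(\ref{amp}), $\tau^2\bar\sigma$ is
analytic in the part of $\mathcal E_{\xi_1}$ with $|\mathrm{Im}\,k|<a$. This region contains
$\mathcal E_\xi$ except for the points $\pm ia$. If the function were analytic at these points too,
it would be analytic on a larger ellipse. Step (b) of the proof would then make $R_\nu$ converge
geometrically, in contradiction with Eq.~(\ref{Rlaw}) whenever $\Sigma\ne0$. The FSI term is thus
finite at the pole, in agreement with Ref.~\cite{SS}, but the averaged cross section with the pole
factor removed is not analytic there.

\emph{(b) At fixed $\alpha_p\ne1$ a singularity can precede the pole.} For a nonrelativistic
spectator this path has fixed $k_z\neq0$ and ends at $k_T^2=-a^2-k_z^2$. Take $B$ and $B_0$ equal
to a constant unit vector, and a single fragment emitted at $90^\circ$ with uniform azimuth. Let
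$\Gamma=\Gamma_0\,\theta(b_0-b)$ with $0<\Gamma_0\le1$ and $|k_z|b_0<\pi/2$. Condition (II) holds,
and
\begin{align}
\sigma&=\tau^{-2}-2\Gamma_0\,I/\tau+\Gamma_0^2\,I',\nonumber\\
I&=\int_{\rm shadow}\!\dd^3r\,\frac{e^{-ar}}{4\pi r}\cos(k_zz)\,J_0(k_Tr_T).
\end{align}
Both $I$ and the squared term $I'$ are independent of $\Gamma_0$ and analytic for $|k_T^2|<a^2$.
In the shadow $|z|\le b_0$, so $I$ is a power series in $-k_T^2$ with positive coefficients. The
shadow extends to $r_T\to\infty$, so the radius of convergence is exactly $a^2$. By Pringsheim's
theorem $I$ is singular at $k_T^2=-a^2$, where $\tau\neq0$. The term $I'$ can cancel this singularity
for at most one value of $\Gamma_0$.

The singularity lies between the data and the pole. Thus no general continuation theorem holds at
fixed $\alpha_p\ne1$ without further assumptions on the angular distribution of the fragments.
The weighted asymmetry needs none.

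\emph{(c) The rate is optimal.} Consider all amplitudes with constant $B$, $\|B\|\le1$, and
$M_1(r)\le\min(1,\ell^2/r^2)$, where $\ell$ is a given length. Suppose $\tau^2\bar\sigma$ is known
on $[0,P]$ to within $\pm\delta$. Let $e(\delta)$ be the smallest worst-case error in $R=\|B\|^2$
that any procedure, linear or not, can achieve. With $L=\ln(1/\delta)\to\infty$,
\begin{equation}
\frac{2\ell^2a^2}{L^2}\,[1-o(1)]\le e(\delta)\le\frac{2\ell^2\Omega^2\xi^2}{L^2}\,[1+o(1)],
\label{minimax}
\end{equation}
and $R_\nu$ satisfies the upper bound. The ratio of the bounds, $(\Omega\xi/a)^2$, is $1.13$ for
$P=100$ MeV and $1.034$ for $P=200$ MeV.

For the upper bound, note that $J_\nu(Pr)\geq0$ for $Pr\le\nu$, and that $r_\nu<\nu/P$. By
Eq.~(\ref{loc}) the negative part of $K_\nu$ is exponentially small in $\sqrt\nu$. Since
$|s|\le M_1$, Eq.~(\ref{main}) bounds the bias by $2\ell^2r_\nu^{-2}[1+o(1)]$, uniformly in the
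class. The data error contributes at most $C\delta e^{\nu\xi}$. It becomes $\mathcal O(L^{-3})$ when
$\nu$ is the even integer nearest to $(L-3\ln L)/\xi$.

For the lower bound, set $r_0=L/a$ and $\varepsilon=\ell^2/r_0^2$. For a unit vector $B_*$ define
\begin{equation}
B_{1,2}=\frac{1\pm\varepsilon}{1+\varepsilon}B_*,\qquad
d_{1,2}=\mp\frac{\varepsilon\,\theta(r_0-r)}{1+\varepsilon}B_* .
\end{equation}
Both amplitudes belong to the class, and in coordinate space they coincide for $r<r_0$. Their
difference in momentum space is at most
$2\varepsilon\int_{r_0}^\infty\dd r\,re^{-ar}=\mathcal O(\delta/L)$. For small $\delta$ they are
therefore compatible with the same data. Their residues differ by $4\varepsilon/(1+\varepsilon)^2$,
so every procedure errs by at least half of this amount on one of them.

\section{Conclusions and extensions}
We have obtained three results.
(a)~The weighted asymmetry (\ref{Anu}) uses only physical momenta and two deuteron spin states. It
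converges to the free neutron ratio $g_{1n}/F_{1n}$ times $0.99981(3)$, with no model of the
short-distance wave function, the bound neutron, or the polarized fragmentation.
(b)~For eikonal FSI its leading error is given by Eq.~(\ref{law}). Without more information than the
size of the distortion, the residues cannot be determined at a better rate.
(c)~Extrapolation at fixed $\alpha_p$ requires the D-wave factor (\ref{D2}). For $\alpha_p\ne1$ it
also requires an assumption on the fragment distribution, which the angular average avoids.

The convergence theorem rests on condition (I) or (II). We have derived (II) in the eikonal
approximation; neither condition has been derived from QCD, and Coulomb rescattering satisfies
neither. We have neglected power corrections in $1/Q$, and the method requires acceptance over the
whole ball $k<P$. Its performance at low $\nu$ with realistic detector resolution remains to be
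studied. The proof of Eq.~(\ref{main}) uses only the form (\ref{amp}), so it also applies to
unpolarized tagged DIS. It could be carried over to transverse polarization and to exclusive
processes once the corresponding numerator $B$ is specified. Neutron tagging would provide a direct
test, because there the limit is the known proton asymmetry.

\end{document}
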